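\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\title{Piercing convex sets that meet on a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that five points pierce any family of compact convex sets in the plane in which every two members meet at a point of a fixed convex curve. This confirms a 2015 conjecture of Govindarajan and Nivasch, who obtained the bound $1.75\cdot 10^9$ and predicted that the true value is less than ten. We also construct a family that requires four points; the previous lower bound was three.

Suppose only that among every $p$ members some two meet on the curve. We prove that then $O(p\,\alpha(p)^2)$ points suffice, where $\alpha$ is the inverse Ackermann function. This replaces their bound $O(p^8)$, is optimal up to the factor $\alpha(p)^2$, and solves a second problem that they left open. A near-linear bound also holds for convex curves in every dimension.
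\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a family of non-empty compact convex sets in $\R^d$. Its {\em piercing number} $\tau(\F)$ is the smallest size of a set of points that meets every member of $\F$. Given a set $X\subset\R^d$, we say that $\F$ has the {\em $(p,q)$-property on $X$} if among every $p$ members of $\F$ some $q$ have a common point that belongs to $X$. For $X=\R^d$ this is the usual $(p,q)$-property. A {\em convex curve} in the plane is the boundary of a closed convex set with non-empty interior, or a part of such a boundary. It is {\em strictly convex} if no three of its points are collinear.

In 1957 Hadwiger and Debrunner \cite{HD} asked whether the $(p,q)$-property bounds the piercing number when $p\ge q\ge d+1$, and in 1992 Alon and Kleitman \cite{AK} showed that it does. Their method gives large constants, and small ones have needed separate arguments. For the $(4,3)$-property in the plane, the bound was lowered to $13$ by Kleitman, Gy\'arf\'as and T\'oth \cite{KGT}, to $9$ by McGinnis \cite{McG}, and very recently to the optimal value $4$ by Lee \cite{Lee}.

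For $q=2$ there is no such bound in the plane, as pairwise crossing segments show. In 2015 Govindarajan and Nivasch \cite{GN} found that there is one if the intersections occur on a convex curve $X$. The piercing points may lie anywhere in the plane. They proved that the $(2,2)$-property on $X$ implies $\tau(\F)\le 1.75\cdot 10^9$, gave an example with $\tau(\F)=3$, and conjectured that the correct bound is less than $10$. For the $(p,2)$-property on $X$ they proved $\tau(\F)=O(p^8)$; with the later weak $\varepsilon$-nets of Rubin \cite{Rubin}, their argument gives $O(p^{6+\varepsilon})$. They also asked whether the $(p,3)$-property on $X$ forces a smaller piercing number than the usual $(p,3)$-property does \cite[Problem 1]{GN}.

Here we prove their conjecture and answer their question. The first two theorems show that the optimal constant in the conjecture is $4$ or $5$.

\begin{theorem}\label{main}
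Let $X$ be a convex curve and let $\F$ be a family of compact convex sets in $\R^2$. If every two members of $\F$ have a common point on $X$, then $\tau(\F)\le 5$.
\end{theorem}

\begin{theorem}\label{lower}
There are a strictly convex curve $X$ and $14$ convex polygons, every two of which have a common point on $X$, that cannot be pierced by three points.
\end{theorem}

For general $p$ we reduce the exponent to $1$. This is best possible, since $\F$ may contain $p-1$ pairwise disjoint sets. Let $\alpha$ denote the inverse Ackermann function. A {\em curve of order $r$} in $\R^d$ is a continuous injective image of an interval that meets every hyperplane in at most $r$ points. The moment curve, for instance, has order $d$.

\begin{theorem}\label{growth}
Let $\F$ be a family of compact convex sets in $\R^d$ with the $(p,2)$-property on $X$.
\begin{enumerate}
\item[(a)] If $d=2$ and $X$ is a convex curve, then $\tau(\F)=O(p\,\alpha(p)^2)$.
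\item[(b)] If $X$ is a curve of order $r$, then $\tau(\F)\le p\cdot 2^{C\alpha(p)^C}$, where $C$ depends only on $d$ and $r$.
\end{enumerate}
\end{theorem}

For curves of order $d$, the bound in \cite{GN} was $p^{d^3/2+O(d^2)}$. Part (a) applies in particular to the $(p,3)$-property on $X$. Under the usual $(p,3)$-property the piercing number can be as large as $p^{6/5-o(1)}$, by a result of Keller and Smorodinsky \cite{KS}. So the answer to \cite[Problem 1]{GN} is yes.

We prove Theorem \ref{main} by moving a quadrilateral inscribed in $X$, together with one point on each of its sides. The fifth point is the crossing of the diagonals, which pierces every convex set that meets all four arcs of $X$; this observation was used in \cite{CEGGSW,AKNSS,GN}. The topological approach to piercing goes back to Tardos \cite{Tardos} and Kaiser \cite{Kaiser}. Applying it to the endpoints of crossing chords is a technique of McGinnis \cite{McG} and of McGinnis and Zerbib \cite{MZ}. Choosing piercing points of different kinds simultaneously, by Brouwer's theorem, also appears in \cite[Section 4]{Lee}. We use Brouwer's theorem in the following form.

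\begin{theorem}[The Poincar\'e--Miranda theorem \cite{Miranda}]\label{PM}
Let $g=(g_1,\dots,g_n):[0,1]^n\to\R^n$ be continuous. Suppose that for every $i$ we have $g_i(x)\ge0$ when $x_i=0$, and $g_i(x)\le 0$ when $x_i=1$. Then $g$ has a zero.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We write $[a,b]$ for the segment with endpoints $a,b$, and $[n]$ for $\{1,\dots,n\}$. The first two lemmas let us perturb the sets and the curve.

\begin{lemma}\label{stable}
Let $\F$ be a family of compact sets in $\R^d$ that cannot be pierced by $N$ points. Then there are $F_1,\dots,F_n\in\F$ and $\varepsilon>0$ such that the closed $\varepsilon$-neighborhoods of $F_1,\dots,F_n$ cannot be pierced by $N$ points.
\end{lemma}

\begin{proof}
For $F\in\F$ and $\varepsilon>0$, the $N$-tuples with an entry in the closed $\varepsilon$-neighborhood of $F$ form a closed subset of the compact space $(\R^d\cup\{\infty\})^N$. These subsets have empty intersection, so finitely many of them do. Take the smallest $\varepsilon$ that occurs.
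\end{proof}

\begin{lemma}\label{reduce}
Let $\F$ be a family of compact convex sets with the $(p,2)$-property on a convex curve $X\subset\R^2$. Suppose that all members meet $X$ and that $\tau(\F)>N$. Then there are a strictly convex closed curve $X'$ and non-empty sets $S_1,\dots,S_n\subset X'$ with the following properties:
\begin{itemize}
\item each $S_i$ is a finite union of non-degenerate closed arcs;
\item among every $p$ of the sets $S_i$, some two share a non-degenerate arc;
\item the sets $\conv S_i$ cannot be pierced by $N$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Take $F_1,\dots,F_n$ and $\varepsilon$ from Lemma \ref{stable}. Let $P\subset X$ be a finite set with a point in each non-empty set $F_i\cap F_j\cap X$, including those with $i=j$. Then $P$ lies on the boundary of a compact convex body. Approximating this body by a strictly convex one, we obtain a curve $X'$ that passes within $\varepsilon/2$ of every point of $P$. For each $u\in P$ choose a non-degenerate closed arc of $X'$ lying within $\varepsilon$ of $u$. Let $S_i$ be the union of the arcs chosen for the points of $P\cap F_i$. Since $\conv S_i$ lies in the closed $\varepsilon$-neighborhood of $F_i$, all three properties hold.
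\end{proof}

The next lemma will turn intersections on the curve into intersections on chords.

\begin{lemma}\label{cone}
Let a chord $e$ divide a strictly convex closed curve into two closed arcs $I$ and $I'$. Let $u$ be an interior point of $I$, and let $w\in I'$. Suppose that a convex set contains $u$ and points $w^-,w^+\in I'$ such that $w$ lies between $w^-$ and $w^+$ along $I'$, where coincidences are allowed. Then it contains the point $[u,w]\cap e$.
\end{lemma}

\begin{proof}
The central projection $\pi(v)=[u,v]\cap e$ is a homeomorphism from $I'$ onto $e$. Hence $\pi(w)$ lies between $\pi(w^-)$ and $\pi(w^+)$, both of which belong to the convex set.
\end{proof}

Now let $\F$ be as in Theorem \ref{main}, and suppose that $\tau(\F)>5$. Then $\F$ has more than one member, so all its members meet $X$. By Lemma \ref{reduce} we may pass to a strictly convex closed curve, again called $X$, and a finite family $\cS$ of finite unions of non-degenerate closed arcs of $X$. Every two members of $\cS$ share a non-degenerate arc, and no five points pierce their convex hulls.

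Parameterize $X$ by a continuous map $f:[0,2]\to X$ that is injective on $[0,2)$ and has $f(0)=f(2)$. Consider the two sets
$$\{b: S\subset f([0,b]) \text{ for some } S\in\cS\},\qquad \{b: S\subset f([b,2]) \text{ for some } S\in\cS\}.$$
They are closed, the first contains $2$, and the second contains $0$. They are disjoint, because the two arcs have at most two common points. So some $b\in(0,2)$ lies in neither, and after reparameterizing we may take $b=1$. For $A\subset X$, let the {\em length} $\lambda(A)$ be the Lebesgue measure of $f^{-1}(A)$. By the choice of $b$,
\begin{equation}\label{halves}
\text{every $S\in\cS$ meets both $f([0,1])$ and $f([1,2])$ in positive length.}
\end{equation}
Fix $\delta>0$ such that $\lambda(S\cap S')>4\delta$ for all $S,S'\in\cS$.

For the rest of this section indices are read modulo $4$. A point $x=(y,z,t_1,t_2,t_3,t_4)$ of $[0,1]^6$ determines four vertices
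$$v_0=f(0),\qquad v_1=f(y),\qquad v_2=f(1),\qquad v_3=f(1+z)$$
and four closed arcs
$$I_1=f([0,y]),\quad I_2=f([y,1]),\quad I_3=f([1,1+z]),\quad I_4=f([1+z,2]).$$
It also determines the chords $e_i=[v_{i-1},v_i]$ and the points $q_i=(1-t_i)v_{i-1}+t_iv_i\in e_i$.

A {\em type} is a proper subset of $[4]$ that meets both $\{1,2\}$ and $\{3,4\}$. There are eight types:
\begin{itemize}
\item the {\em even} types $\{2,4\}$, $\{1,2,4\}$, $\{2,3,4\}$;
\item the {\em odd} types $\{1,3\}$, $\{1,2,3\}$, $\{1,3,4\}$;
\item the two remaining types $\{1,4\}$ and $\{2,3\}$.
\end{itemize}
A {\em label} is a pair $a=(S_a,J_a)$, where $S_a\in\cS$ and $J_a$ is a type. We call the label even or odd if its type is. Let $U_a$ be the set of all $x\in[0,1]^6$ such that $\conv S_a$ contains none of $q_1,\dots,q_4$ and
$$\lambda(S_a\cap I_i)>0 \text{ for } i\in J_a,\qquad \lambda(S_a\cap I_i)<\delta \text{ for } i\notin J_a.$$

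The sets $U_a$ are open in the cube, and we claim that they cover it. Given $x$, pick a point $c\in[v_0,v_2]\cap[v_1,v_3]$. For some $S\in\cS$, the set $\conv S$ misses $c,q_1,\dots,q_4$. Put $J=\{i:\lambda(S\cap I_i)>0\}$. If $J=[4]$, then the four vertices are distinct and $S$ has a point in each of the four quadrants formed by the diagonals. This would give $c\in\conv S$. So $J\ne[4]$, and by \eqref{halves} the set $J$ is a type. Thus $x\in U_{(S,J)}$.

Let $x\in U_a$ and $i\in J_a$. Since $|J_a|\ge2$, the set $S_a$ has a point in the interior of $I_i$ and a point outside $I_i$. Hence $e_i\cap\conv S_a$ is a non-empty segment, possibly a single point, that misses $q_i$. Put $\sigma_i(a)=1$ if this segment lies in $[q_i,v_i]$, and $\sigma_i(a)=-1$ if it lies in $[v_{i-1},q_i]$. For $i\notin J_a$ put $\sigma_i(a)=0$. The conditions that $\conv S_a$ meets $[q_i,v_i]$, and that it meets $[v_{i-1},q_i]$, are closed conditions on $x$. Therefore $\sigma_i(a)$ is a continuous function of $x\in U_a$.

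Put $\beta(a)=1$ if $a$ is even and $\beta(a)=-1$ if $a$ is odd. Put $\gamma(a)=1$ if $J_a=\{1,4\}$ and $\gamma(a)=-1$ if $J_a=\{2,3\}$. In all other cases $\beta(a)$ and $\gamma(a)$ are $0$. Choose continuous functions $\psi_a\ge0$ on the cube, with $\psi_a$ positive exactly on $U_a$, and define the continuous map
$$g(x)=\sum_{a:\ x\in U_a}\psi_a(x)\,\big(\beta(a),\gamma(a),\sigma_1(a),\sigma_2(a),\sigma_3(a),\sigma_4(a)\big).$$

If $I_i$ is a single point, then no label in this sum has $i\in J_a$. So there are no odd labels when $y=0$, and no even labels when $y=1$. Likewise the type $\{2,3\}$ is absent when $z=0$, and the type $\{1,4\}$ is absent when $z=1$. Finally, $\sigma_i(a)\ge0$ when $t_i=0$, and $\sigma_i(a)\le0$ when $t_i=1$. Theorem \ref{PM} therefore gives a point $x$ with $g(x)=0$. We fix this point, and call a label $a$ {\em active} if $x\in U_a$.

Let $a,b$ be active labels. For some $i$ we have $\lambda(S_a\cap S_b\cap I_i)>\delta$. By the definition of $U_a$ and $U_b$, it follows that
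\begin{equation}\label{share}
\text{$S_a\cap S_b$ contains an interior point of $I_i$ for some $i\in J_a\cap J_b$.}
\end{equation}
In particular, the types $\{1,4\}$ and $\{2,3\}$ do not both occur among the active labels. Since $g_2(x)=0$, neither occurs. Every active label is thus even or odd. Since $g_1(x)=0$, the even and the odd labels have the same total weight $\sum\psi_a(x)$, and this weight is positive.

We say that two active labels $a,b$ {\em agree at $i$} if $\sigma_i(a)=\sigma_i(b)\neq0$.

\begin{lemma}\label{agree}
Let $a,b$ be active labels. Suppose that one is even and the other is odd, or that $J_a=J_b$ and $|J_a|=3$. Then $a$ and $b$ agree at some index.
\end{lemma}

\begin{proof}
Take $i\in J_a\cap J_b$ and an interior point $u$ of $I_i$ with $u\in S_a\cap S_b$, as in \eqref{share}.

In the first case we may assume that $i+2\in J_a$ and $i-1,i+1\in J_b$. Choose $w\in S_a\cap I_{i+2}$. Along the arc complementary to $I_i$, the point $w$ lies between a point of $S_b\cap I_{i+1}$ and a point of $S_b\cap I_{i-1}$.

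In the second case write $J_a=J_b=\{i,j,k\}$. Choose a vertex $w$ that lies between $I_j$ and $I_k$ along the arc complementary to $I_i$. Both $S_a$ and $S_b$ meet $I_j$ and $I_k$.

In either case Lemma \ref{cone} shows that the point $[u,w]\cap e_i$ belongs to both $\conv S_a$ and $\conv S_b$. These two sets therefore meet $e_i$ on the same side of $q_i$.
\end{proof}

Choose an active even label $A$ and an active odd label $B$ independently at random, with probabilities proportional to the weights $\psi_a(x)$. Put $m_i=\E\,\sigma_i(A)$. The last four coordinates of $g(x)$ vanish, so $\E\,\sigma_i(B)=-m_i$. The number of indices at which $A$ and $B$ agree is
$$Z=\frac12|J_A\cap J_B|+\frac12\sum_{i=1}^4\sigma_i(A)\sigma_i(B).$$
By Lemma \ref{agree} we always have $Z\ge1$. Since $J_A\cup J_B=[4]$, we also have $|J_A\cap J_B|=|J_A|+|J_B|-4\le2$. Hence
$$1\le \E Z=\frac12\,\E|J_A\cap J_B|-\frac12\sum_{i=1}^4m_i^2\le 1.$$
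Equality holds throughout. So all $m_i$ are $0$, every active type has three elements, and $Z=1$ always. The last fact means that for all active labels $a$ and $b$ of opposite parity,
\begin{equation}\label{product}
\sigma_j(a)\sigma_k(a)=-\sigma_j(b)\sigma_k(b),\qquad\text{where } J_a\cap J_b=\{j,k\}.
\end{equation}

Let $\{j,2,4\}$ be the type of some active even label. Since $m_j=0$, there are active even labels $a,a'$ with $\sigma_j(a)=1$ and $\sigma_j(a')=-1$. Both have type $\{j,2,4\}$. If there is an active label of type $\{1,3,k\}$, then \eqref{product} gives $\sigma_k(a)=-\sigma_k(a')$. By Lemma \ref{agree} this cannot hold for both $k=2$ and $k=4$. So all active odd labels have the same type $\{1,3,k\}$. The same argument with the parities exchanged shows that all active even labels have the type $\{j,2,4\}$.

Any two active even labels with opposite values of $\sigma_j$ have opposite values of $\sigma_k$, by \eqref{product}. By Lemma \ref{agree} they must agree at the remaining index $k+2$. Both values of $\sigma_j$ occur, so $\sigma_{k+2}$ takes the same non-zero value on all active even labels. This contradicts $m_{k+2}=0$, and Theorem \ref{main} follows. \qed

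\section{Proof of Theorem \ref{lower}}

We first build the example on the boundary of a triangle with sides $s_1,s_2,s_3$. Eight of the sets cannot be pierced by one point from each side. Families of $3$-intervals with this property go back to Gy\'arf\'as and Lehel \cite{GL}. The other six sets force three piercing points to stay near the sides.

Mark four points in the relative interior of each side, and number them $1,2,3,4$ in their order along it. We describe a polygon by listing the marked points of $s_1$, $s_2$ and $s_3$ whose convex hull it is. Let
$$\begin{array}{ll}
G_1=(12,\ 1,\ 1),\qquad & H_1=(234,\ 4,\ 4),\\
G_2=(1,\ 34,\ 4), & H_2=(4,\ 123,\ 1),\\
G_3=(34,\ 1,\ 4), & H_3=(123,\ 4,\ 1),\\
G_4=(4,\ 4,\ 12), & H_4=(1,\ 1,\ 234).
\end{array}$$
Each polygon meets $s_i$ exactly in the segment spanned by its $i$th entry.

\begin{lemma}\label{eight}
Every two of these eight polygons share a marked point. No points $u_1\in s_1$, $u_2\in s_2$, $u_3\in s_3$ pierce all eight.
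\end{lemma}

\begin{proof}
Deleting the digits $2$ and $3$ turns the list into the eight words of $\{1,4\}^3$, with $G_k$ and $H_k$ complementary. So any other pair of polygons shares a point numbered $1$ or $4$. The polygons $G_k$ and $H_k$ share a point numbered $2$ or $3$.

Suppose that $u_1,u_2,u_3$ pierce all eight polygons. Split each side at a point between its marks $2$ and $3$. Record $-$ if $u_i$ lies in the closed part containing the marks $1$ and $2$, and $+$ otherwise. The patterns $(+,+,+)$, $(+,-,-)$, $(-,+,-)$ and $(-,-,+)$ miss $G_1$, $G_2$, $G_3$ and $G_4$, respectively. Four patterns remain.
\begin{itemize}
\item For $(-,-,-)$, the polygon $G_2$ forces $u_1=1$, and then $H_1$ is missed.
\item For $(-,+,+)$, the polygon $G_4$ forces $u_2=4$, and then $H_2$ is missed.
\item For $(+,-,+)$, the polygon $G_4$ forces $u_1=4$, and then $H_3$ is missed.
\item For $(+,+,-)$, the polygon $G_1$ forces $u_3=1$, and then $H_4$ is missed.\qedhere
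\end{itemize}
\end{proof}

By compactness there is $\eta>0$ such that the eight polygons are not pierced by any $u_1,u_2,u_3$ with each $u_i$ within distance $\eta$ of $s_i$. We take $\eta$ so small that no point is within $\eta$ of all three sides.

Near each vertex of the triangle choose two new points, one in the relative interior of each side through that vertex. Let $T_i$ be the convex hull of the four new points near the endpoints of $s_i$. If the new points are close enough to the vertices, then $T_i$ lies within $\eta$ of $s_i$ and contains the four marked points of $s_i$. In particular, $T_1\cap T_2\cap T_3=\emptyset$.

Our family consists of the eight polygons, the sides $s_1,s_2,s_3$, and $T_1,T_2,T_3$. Let $P$ consist of the vertices, the marked points and the new points. Each of the $14$ sets is the convex hull of its points in $P$, and every two share a point of $P$. Indeed, $s_i$ and $T_i$ share a marked point with each other and with each of the eight polygons. For $i\ne j$, the sides $s_i$ and $s_j$ share a vertex, and $T_i$ shares a new point with both $s_j$ and $T_j$.

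Suppose that three points pierce the family. If none of them is a vertex of the triangle, then each side contains exactly one of them, contrary to Lemma \ref{eight}. So one of them is a vertex. A vertex lies in no $T_i$ and in none of the eight polygons, so the other two points $u,u'$ pierce these eleven sets. Neither point lies in all three sets $T_i$. Hence $u\in T_i$ and $u'\in T_j$ for some $i\neq j$. Together with any point of the third side, they contradict the choice of $\eta$.

Finally, replace the sides by outward circular arcs of large radius. This gives a strictly convex curve $X$. Move the points of $P$ to distinct nearby points of $X$, and take the corresponding convex hulls. Every two of them meet on $X$. If the radius is large enough, then by Lemma \ref{stable} they cannot be pierced by three points. \qed

\section{Proof of Theorem \ref{growth}}

We cut the curve at a few points, so that every member either contains a cut or meets many of the resulting arcs. The members of the second kind are then pierced by the construction that Alon, Kaplan, Nivasch, Sharir and Smorodinsky \cite{AKNSS} devised for weak $\varepsilon$-nets.

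A {\em $k$-interval} is a non-empty union of at most $k$ compact intervals in $\R$.

\begin{theorem}[Kaiser \cite{Kaiser}]\label{kaiser}
A finite family of $k$-intervals with no $\nu+1$ pairwise disjoint members can be pierced by $(k^2-k+1)\nu$ points.
\end{theorem}

A {\em $k$-chain} in $[m]$ is a sequence of $k$ consecutive, disjoint, non-empty intervals of integers in $[m]$. A $j$-tuple $b_1<\dots<b_j$ {\em stabs} the chain if its entries lie in $j$ different intervals of the chain. The next statement is what the upper bounds of \cite{AKNSS} give at level $\alpha(m)$ of the inverse Ackermann hierarchy.

\begin{theorem}[Alon, Kaplan, Nivasch, Sharir and Smorodinsky \cite{AKNSS}]\label{chains}
For every $j\ge3$ there are a constant $C_j$ and a non-decreasing integer function $\kappa_j$ such that, whenever $k\ge\kappa_j(m)$, some set of at most $C_jm$ $j$-tuples stabs all $k$-chains in $[m]$. One may take $\kappa_3(m)=O(\alpha(m))$, and in general $\kappa_j(m)\le 2^{C_j\alpha(m)^{C_j}}$.
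\end{theorem}

We also need a version of the point selection lemma of \cite{AKNSS}, and we include its short proof. Let $f:L\to\R^d$ be a continuous injective parameterization of $X$ by an interval $L$. A finite set $B\subset L$ {\em interlaces} the points $y_1<\dots<y_j$ of $L$ if it has a point in each of the $j+1$ intervals $(-\infty,y_1),(y_1,y_2),\dots,(y_j,\infty)$.

\begin{lemma}\label{select}
Let $j=3$ if $X$ is a strictly convex closed curve in the plane and $L=[0,1)$. Let $j=\max\{3,(d+1)r\}$ if $X$ is a general curve of order $r$. For any points $y_1<\dots<y_j$ of $L$, there is a point that lies in $\conv f(B)$ for every $B$ that interlaces them.
\end{lemma}

\begin{proof}
We may assume that some $B$ interlaces the points. In the first case take the crossing of $[f(0),f(y_2)]$ and $[f(y_1),f(y_3)]$. Every $f(B)$ meets all four closed quadrants at this point, so its convex hull contains the point.

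In the second case suppose that the polytopes $\conv f(B)$ have no common point. By compactness, finitely many of them have none. Apply Helly's theorem to the half-spaces that define these polytopes. We obtain at most $d+1$ closed half-spaces with empty intersection, each containing some $f(B)$. Their boundaries meet $X$ in at most $j$ points. So one of the $j+1$ arcs into which $y_1,\dots,y_j$ cut the curve avoids all the boundaries. This arc is connected and meets each of the half-spaces. Hence it lies in all of them, a contradiction.
\end{proof}

Let $\F$ be as in Theorem \ref{growth}. At most $p-1$ of its members miss $X$; we pierce these separately and remove them. By Lemma \ref{stable} we may assume that $\F$ is finite. In part (a), by Lemma \ref{reduce}, we may also assume that $X$ is a strictly convex closed curve. Take $j$ from Lemma \ref{select} and put $k=\kappa_j(p^3)$. The $(p,2)$-property becomes weaker as $p$ grows, so we may assume that $p$ is large enough to have $k\le p$.

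Let $P\subset L$ be a finite set such that $f(P)$ meets every non-empty set $F\cap F'\cap X$ with $F,F'\in\F$, including those with $F=F'$. For $F\in\F$ put $B_F=\{t\in P:f(t)\in F\}$. These sets are non-empty, and no $p$ of them are pairwise disjoint. Consider all $k$-intervals that have their endpoints in $P$ and contain some $B_F$. No $p$ of these are pairwise disjoint either. By Theorem \ref{kaiser} they are pierced by a set $Y=\{y_1<\dots<y_m\}\subset L$ with
$$m\le k^2p\le p^3.$$
Thus $k\ge\kappa_j(m)$, and Theorem \ref{chains} gives at most $C_jm$ tuples that stab all $k$-chains in $[m]$. For each such tuple $(b_1,\dots,b_j)$, take the point that Lemma \ref{select} assigns to $y_{b_1},\dots,y_{b_j}$. We claim that these points, together with $f(Y)$, pierce $\F$.

Let $F\in\F$ miss $f(Y)$, so that $B_F\cap Y=\emptyset$. Number the components of $\R\setminus Y$ from left to right by $0,1,\dots,m$. If $B_F$ met at most $k$ components, then the convex hulls of its parts in these components would form one of our $k$-intervals, and it would miss $Y$. So $B_F$ meets components with numbers $a_0<a_1<\dots<a_k$.

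The integer intervals $\{a_{s-1}+1,\dots,a_s\}$, $s\in[k]$, form a $k$-chain. Let $(b_1,\dots,b_j)$ be a chosen tuple that stabs it, with $b_l$ in the interval of index $s_l$. Component $a_0$ lies to the left of $y_{b_1}$, and component $a_k$ lies to the right of $y_{b_j}$. For $l<j$, component $a_{s_l}$ lies between $y_{b_l}$ and $y_{b_{l+1}}$. So $B_F$ interlaces $y_{b_1},\dots,y_{b_j}$, and the point assigned to this tuple lies in $\conv f(B_F)\subset F$.

In all we have used at most $p+(C_j+1)k^2p$ points. Since $\alpha(p^3)\le\alpha(p)+O(1)$, both parts of the theorem follow from the bounds on $\kappa_j$. \qed

\section{Concluding remarks}

We have not determined whether the optimal constant in Theorem \ref{main} is $4$ or $5$. The curve in Theorem \ref{lower} is close to a triangle. For the circle, the best lower bound we know is still the $3$ of \cite{GN}.

The answer is exactly $4$ under one extra assumption: that $X$ is a strictly convex closed curve, and three of its points divide it into closed arcs each of which meets every member of $\F$. Then every two members meet on a side of the inscribed triangle. This is clear if they share a vertex, and otherwise it follows from Lemma \ref{cone} with $w$ the opposite vertex. The traces on the three sides thus form a family of pairwise intersecting separated $3$-intervals, and four points pierce such a family \cite{GL}. The example of Theorem \ref{lower} satisfies this assumption.

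The bound in Theorem \ref{growth}(b) cannot be made linear in $p$ when $d\ge3$. For a finite set $P\subset X$, the convex hulls of the subsets with more than $|P|/p$ points have the $(p,2)$-property on $X$. Any set that pierces them is a weak $(2/p)$-net for $P$. Bukh, Matou\v{s}ek and Nivasch \cite{BMN} showed that such nets can require slightly superlinear size for points on a curve of order $d$. In the plane we leave open whether the factor $\alpha(p)^2$ can be removed.

\end{document}
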